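\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Random walk above a quenched random wall:\\ the range of universality and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mallein and Mi\l{}o\'s proved, assuming exponential moments, that a centred random walk $B$ stays above a frozen random walk $W$ for $N$ steps with probability $N^{-\gamma+o(1)}$, where $\gamma$ depends only on the ratio of the variances. We determine the almost sure decay rate for all walks with finite variance, including walks in a time-random environment. For independent walks the exponent is $\gamma$ if and only if $\EE(B_1^+)^p<\infty$ for every $p<2\gamma$.

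For independent walks with $2+\delta$ moments we obtain an almost sure asymptotic equivalent, without any regularity assumption on the tails. We also prove the central limit theorem for the logarithm of the probability conjectured by Mallein and Mi\l{}o\'s, together with a law of the iterated logarithm. When $B_1$ has tail index exactly $2\gamma>2$, the limit law is half-normal instead.
\end{abstract}

\section{Introduction and main results}

The probability that a process stays above a given curve up to time $t$ often decays as a power of $t$. This power is the persistence exponent, see the survey \cite{AS}. For a centred random walk and a flat curve, finite variance suffices for the exponent to be $1/2$, and the probability is then equivalent to a constant times $t^{-1/2}$. We ask what remains of these two statements when the curve is a frozen random path.

Let $\hat B,\hat W$ be independent standard Brownian motions, $\beta\ge0$, $Y=\hat B-\beta\hat W$ and $\hat P=\PP(\cdot|\hat W)$. For $y>0$ and $0\le a<b\le\infty$ put
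\[
q_t(y)=\hat P(\forall_{s\le t}\ y+Y_s\ge0),\qquad
q_t^{a,b}(y)=\hat P\big(\forall_{s\le t}\ y+Y_s\ge0,\ Y_t\in(a\sqrt t,b\sqrt t)\big).
\]
Mallein and Mi\l{}o\'s \cite[Theorem 1.1]{MM} proved that
\begin{equation}\label{MM}
\lim_{t\to\infty}\frac{\log q_t^{a,b}(y)}{\log t}=-\gamma\quad\text{a.s. and in every }L^p,\ 1\le p<\infty,
\end{equation}
where $\gamma=\gamma(\beta)$ is deterministic and increases strictly from $\gamma(0)=1/2$ to infinity. They then showed that the same exponent governs random walks with exponential moments \cite[Theorems 1.9 and 1.10]{MM}.

One might expect finite variance to suffice here too. This is false when $\gamma>1$, because an early jump of size $\sqrt N$ can then be more likely than diffusive survival. We find the decay rate in all cases, and under slightly stronger assumptions we identify the factor hidden in $N^{o(1)}$. We begin with the Brownian model, which serves as the reference for the walks.

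\subsection{Brownian motion over Brownian motion}

\begin{thm}\label{thm:BM}
There are a continuous martingale $(M_t)_{t\ge1}$ with $M_1=0$ and a constant $\sigma=\sigma(\beta)$, positive for $\beta>0$, such that $\langle M\rangle_t/\log t\to\sigma^2$ a.s. and the remainder in
\[
\log q_t(y)=-\gamma\log(t/y^2)+M_t-M_{y^2}+R(y,t),\qquad 1\le y\le\sqrt t,
\]
satisfies, for all $p\ge1$ and $\eps>0$,
\[
\sup_{y,t}\EE|R(y,t)|^p<\infty,\qquad \sup_{1\le y\le\sqrt t}|R(y,t)|=o((\log t)^\eps)\quad\text{a.s.}
\]
Consequently, for every $y>0$ and with $\mathcal N$ standard normal,
\begin{equation}\label{CLT}
\frac{\log q_t(y)+\gamma\log t}{\sqrt{\log t}}\Longrightarrow\sigma\mathcal N,\qquad
\limsup_{t\to\infty}\frac{\pm(\log q_t(y)+\gamma\log t)}{\sqrt{2\log t\,\log\log\log t}}=\sigma\quad\text{a.s.}
\end{equation}
All these statements also hold with $q^{a,b}$ in place of $q$.
\end{thm}

Such a central limit theorem was conjectured in \cite[Section 3]{MM2} for the probability of staying above the wall during $[1,t]$. The proof covers that probability as well.

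\subsection{Random walk in random environment}

We use the model of \cite{MM}. The environment $\mu=(\mu_n)_{n\ge1}$ is an i.i.d.\ sequence of probability laws on $\mathbb R$. Under the quenched law $P_\mu$, the walk $S$ has independent steps with laws $\mu_n$. The annealed law is $\PP$. Set
\[
W_n=-E_\mu S_n,\qquad B_n=S_n+W_n,\qquad \xi_n=B_n-B_{n-1}.
\]
Two independent random walks $B,W$ are a special case, which we call the \emph{independent case}. Our only standing assumption is
\begin{description}
\item[(V)] $\EE W_1=0$, $\ \beta^2:=\EE W_1^2<\infty$ and $\EE B_1^2=1$.
\end{description}
The value $1$ is a normalisation. We write $\gamma=\gamma(\beta)$. For $f:\mathbb N\to\mathbb R$ let
\[
\tau=\inf\{n\ge1:S_n<f(n)\},\qquad p_N=P_\mu(\tau>N),\qquad \cA=\{\forall_N\ p_N>0\}.
\]
A starting point can be absorbed into $f$.

The effect of large jumps is measured by
\[
J(m,n)=\sum_{i\le m}P_\mu(\xi_i\ge\sqrt n),\qquad
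G_N=\max\sum_{j}\log\big[(n_j/m_j)^\gamma J(m_j,n_j)\big].
\]
The maximum is over all finite families of integers $1\le m_1<n_1\le m_2<n_2\le\dots\le N$, and the empty family gives $0$. We call the $j$-th summand the \emph{gain} of the pair $(m_j,n_j)$. It compares a jump before time $m_j$, large enough to protect the walk until time $n_j$, with diffusive survival between these times.

\begin{thm}\label{thm:rate}
Assume {\rm(V)} and $f(n)=o(\sqrt n)$. Almost surely on $\cA$,
\[
\log p_N=-\gamma\log N+G_N+o(\log N).
\]
Moreover, $P_\mu(\tau>N,\ S_N\in(a\sqrt N,b\sqrt N))\ge N^{-\gamma+o(1)}$ for all $0\le a<b\le\infty$.
\end{thm}

Thus the exponent is $\gamma$ exactly when $G_N=o(\log N)$, and in that case the full conclusion of \cite[Theorem 1.10]{MM} holds.

\begin{cor}\label{cor:rate}
Under the assumptions of Theorem \ref{thm:rate} the following hold almost surely.
\begin{enumerate}
\item If $\gamma\le1$, which is the case when $\beta\le1$, then $G_N$ is bounded. If $\gamma>1$ and $\EE[(E_\mu(B_1^+)^p)^{2/p}]<\infty$ for all $p\in(2,2\gamma)$, then $G_N=o(\log N)$.
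\item In the independent case, on $\cA$,
\[
p_N=N^{-\gamma+o(1)}\max\Big\{1,\ \max_{n\le N}n^\gamma\,\PP(B_1\ge\sqrt n)\Big\}.
\]
Hence $p_N=N^{-\gamma+o(1)}$ if and only if $\EE(B_1^+)^p<\infty$ for all $0<p<2\gamma$. If $\PP(B_1>y)=y^{-\alpha+o(1)}$, the exponent is $\min(\gamma,\alpha/2)$.
\end{enumerate}
\end{cor}

So the wall and the left tail of $B_1$ never need more than two moments. For the right tail, no moment of fixed order suffices for all $\beta$. The error term of Theorem \ref{thm:rate} cannot be improved under (V):

\begin{fact}\label{fact:opt}
For every sequence $\eps_N\to0$ there are independent walks satisfying {\rm(V)}, with $B$ Gaussian and $\beta=1$, such that for $f=0$ almost surely $\log p_N\ge(-\gamma+\eps_N)\log N$ for infinitely many $N$.
\end{fact}

\subsection{Exact asymptotics for random walks}

We now add the following assumption.
\begin{description}
\item[(V+)] For some $\delta\in(0,1/2)$ we have $\EE|S_1|^{2+\delta}<\infty$ and $f(n)=O(n^{1/2-\delta})$.
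\end{description}
By \cite{KMT,Ma}, the environment can then be constructed together with a Brownian motion $\hat W$ such that $W_n-\beta\hat W_n=o(n^{1/(2+\delta)})$ a.s. We fix any such $\hat W$ and use it to define $q_t$.

\begin{thm}\label{thm:exact}
Assume {\rm(V)} and {\rm(V+)}. Almost surely on $\cA$, each of the following equivalences holds as $N\to\infty$, for some $V=V(\mu,\hat W)\in(0,\infty)$.
\begin{enumerate}
\item If $\EE(B_1^+)^p<\infty$ for some $p>2\gamma$, then $p_N\sim Vq_N(1)$.
\item In the independent case, with no further assumption,
\[
p_N\sim V\bar q_N,\qquad \bar q_N:=\int q_N(1+z^+)\,\PP(B_1\in dz).
\]
If $\bar q_N/q_N(1)\to\infty$, then $V=E_\mu\tau$.
\end{enumerate}
\end{thm}

Combined with Theorem \ref{thm:BM}, this gives three regimes of fluctuations.

\begin{cor}\label{cor:fluct}
Assume {\rm(V)}, {\rm(V+)}, $\beta>0$ and $\PP(\cA)>0$, and work under $\PP(\cdot|\cA)$. In parts 2 and 3, consider the independent case with $\PP(B_1>y)\sim cy^{-\alpha}$, where $c>0$ and $\alpha>2$.
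\begin{enumerate}
\item If $\EE(B_1^+)^p<\infty$ for some $p>2\gamma$, then \eqref{CLT} holds for $p_N$.
\item If $\alpha=2\gamma$, then $(\log p_N+\gamma\log N)/\sqrt{\log N}\Longrightarrow\sigma|\mathcal N|$.
\item If $\alpha<2\gamma$, then, with $\Sigma=\sup_{s\le1}(-Y_s)$,
\[
\frac{p_N}{E_\mu[\tau]\,\PP(B_1>\sqrt N)}\Longrightarrow\EE[\Sigma^{-\alpha}|\hat W]\in(0,\infty).
\]
\end{enumerate}
\end{cor}

\subsection{Related works and motivations}

The closest work is \cite{MM}, from which we take \eqref{MM} and some correlation inequalities. Its results on walks require an exponential moment for $W_1$ and a deterministic bound on a quenched exponential moment of $B_1$. They were motivated by branching random walks in a time-random environment \cite{MM2}. In that setting Kriechbaum \cite{K} compares Brownian barrier probabilities with different starting points and shifted barriers; Lemma \ref{lem:reg} below has a similar purpose.

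Exact asymptotics were known when the wall is negligible on the diffusive scale. Denisov, Sakhanenko and Wachtel \cite{DSW} treat independent steps under the Lindeberg condition, and Hong and Liang \cite{HL} treat the present model with $\beta=0$ and $2+\delta$ moments. We borrow from \cite{DSW,DW} the idea of evaluating a Brownian harmonic function along the killed walk, and from \cite{DSW} the use of positive correlation to push the walk away from the boundary.

For walks in cones, the required number of moments also depends on the Brownian exponent \cite{DW}, and heavy tails can change the decay \cite{DW2}. The prefactor $E_\mu\tau$ is familiar from heavy-tailed walks with negative drift, see \cite{DS}. The new difficulty here is that the harmonic function is random and not explicit.

\subsection{Organization of the paper}

Section \ref{s:prelim} collects standard tools and proves a tube estimate under (V). Section \ref{s:BM} treats the Brownian model. Section \ref{s:rate}, which is independent of Section \ref{s:BM}, treats walks with finite variance. The exact asymptotics are derived in Section \ref{s:exact}, and Section \ref{s:open} lists open questions. Constants $C,c$ may change from line to line. ``Dyadic'' means ``of the form $2^k$, $k\ge0$''.

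\section{Preliminaries and technical results}\label{s:prelim}

\subsection{Correlation and concentration inequalities}

For the Brownian statements below see \cite[Fact 2.1, Lemmas 2.3 and 2.6]{MM}. A wall is an upper semicontinuous function $w:[0,T]\to[-\infty,\infty)$ with $\PP(\hat B\ge w)>0$.

\begin{fact}\label{fact:FKG}
\begin{enumerate}
\item Increasing functions of a Brownian path are positively correlated (FKG). So are increasing functions of independent real random variables (Harris).
\item If $w_1\le w_2$, the law of $\hat B$ given $\hat B\ge w_2$ stochastically dominates its law given $\hat B\ge w_1$.
\item The map $w\mapsto-\log\PP(\hat B\ge w)$ is convex (Pr\'ekopa).
\end{enumerate}
\end{fact}

By FKG, $q_t(y)\hat P(Y_t>0)\le q_t^{0,\infty}(y)\le q_t(y)$, so \eqref{MM} also holds for $q_t(y)$. Since $q_t(y)$ decreases in $t$, each $\log q_t(y)$ has moments of all orders.

We use Bennett's inequality in the following form. If $\chi_i\le b$ are independent, with nonpositive means and $\sum\EE\chi_i^2\le v$, then for $b,x>0$
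\begin{equation}\label{Bennett}
\PP\Big(\max_k\sum_{i\le k}\chi_i\ge x\Big)\le\Big(\frac{ev}{bx}\Big)^{x/b}.
\end{equation}

\begin{fact}\label{fact:Borell}
We have $\gamma(\beta)\le(1+\beta^2)/2$.
\end{fact}
\begin{proof}
For Brownian motions $U,U'$ with correlation $\rho\in[0,1)$, Borell's reverse hypercontractive inequality \cite{Bo} gives $\EE\log\PP(U\in\Gamma|U')\ge(1-\rho^2)^{-1}\log\PP(U\in\Gamma)$. Take $U=Y/\sqrt{1+\beta^2}$ and $U'=-\hat W$. Then $\EE\log q_t(1)\ge(1+\beta^2)\log\EE q_t(1)$, and $\EE q_t(1)\sim ct^{-1/2}$.
\end{proof}

\subsection{The environment on geometric blocks}

Let $v_i=E_\mu\xi_i^2$. The strong law, applied to the $v_i$ and to their truncated versions, shows that almost surely
\begin{equation}\label{Lind}
\sum_{i\le n}v_i\sim n,\qquad
\lambda_n:=\sup_{m\ge1}\frac1m\sum_{i\le m}E_\mu[\xi_i^2;|\xi_i|\ge\sqrt n]\longrightarrow0 .
\end{equation}
In particular Lindeberg's condition holds, and $B$ satisfies Donsker's theorem under $P_\mu$ for almost every $\mu$. By Chebyshev's inequality,
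\begin{equation}\label{Jbound}
J(m,n)\le\lambda_n m/n .
\end{equation}

Let $L\ge4$ be dyadic and $t_k=L^k$. \emph{Block} $k\ge1$ is the set of integers in $(t_{k-1},t_k]$, and block $0$ is $\{1\}$. We often use Kolmogorov's strong law for independent variables that are bounded in $L^2$.

\begin{fact}\label{fact:blocks}
\begin{enumerate}
\item Let $S^{[k]}_s=(S_{t_{k-1}(1+s)}-S_{t_{k-1}})/\sqrt{t_{k-1}}$ for $s\in[0,L-1]$, with linear interpolation. If $\PP(Y\in\partial\Gamma)=0$, then the variables $P_\mu(S^{[k]}\in\Gamma)$ are independent and converge in law to $\hat P(Y\in\Gamma)$.
\item Let $\rho_k=\max_{i\le t_k}|W_i|/\sqrt{t_k}$. Then $\limsup_K K^{-1}\sum_{k\le K}\rho_k\le4\beta$ a.s.
\end{enumerate}
\end{fact}
\begin{proof}
The variables in part 1 depend on disjoint blocks of $\mu$. The quenched law of the $B$-part of $S^{[k]}$ converges a.s.\ to Wiener measure, and the $W$-part converges in law to $\beta\hat W$. The continuous mapping theorem gives part 1.

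Let $U_j$ be the maximum of $|W_i-W_{t_{j-1}}|/\sqrt{t_j}$ over block $j$, and $U_0=|W_1|$. These variables are independent, and $\EE U_j^2\le4\beta^2$ by Doob's inequality. Part 2 follows from $\rho_k\le\sum_{j\le k}2^{j-k}U_j$.
\end{proof}

\subsection{A tube estimate}

\begin{lem}\label{lem:tube}
Assume {\rm(V)} and fix $\eps\in(0,1)$. There are a constant $C$ and random variables $1\le r(a,n)\le r(0,n)$, $0\le a<n$, such that $r(a,n)$ depends only on $\mu_{a+1},\dots,\mu_n$, $\sup_n\EE r(0,n)^8<\infty$, and the following holds almost surely. For all large dyadic $n$, all $a<n$ and all $g$ with $g(a)=0$ and $|g(i+1)-g(i)|\le1/(\eps\sqrt n)$,
\[
P_\mu\big(\forall_{a\le i\le n}\ |S_i-S_a-g(i)|\le\eps\sqrt n\big)\ge e^{-Cr(a,n)^2}.
\]
Along all integers $n$, the left side is at least $n^{-o(1)}$, uniformly in $a$ and $g$.
\end{lem}
\begin{proof}
Let $W'$ be obtained from $W$ by deleting the steps larger than $\eps\sqrt n/320$ in absolute value and recentring. Finite variance gives $\max_{i\le n}|W_i-W'_i|=o(\sqrt n)$ a.s. Let $r(a,n)$ be the least integer $r\ge1$ such that
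\[
|W'_j-W'_i|\le\eps\sqrt n/8\quad\text{whenever }a\le i\le j\le n,\ j-i\le n/r .
\]
Then $r(a,n)\le r(0,n)\le n$. Cover $[0,n]$ by the $r$ windows $[ln/r,(l+2)n/r]$. On each of them apply \eqref{Bennett} to $\pm W'$, with $x=\eps\sqrt n/16$ and $b=x/10$. This gives $\PP(r(0,n)>r)\le Cr^{-9}$, hence the moment bound. By the Borel--Cantelli lemma, $r(0,n)^2=O(\sqrt{\log n})$ along dyadic $n$. The last assertion therefore follows from the main one, applied with $\eps/2$ at the next dyadic integer.

Write $r=r(a,n)$. For large $n$ we have $|W_j-W_i|\le\frac14\eps\sqrt n\,(1+2r|j-i|/n)$ on $[a,n]$. So $\tilde W_i=\min_{a\le j\le n}(W_j+r|i-j|/\sqrt n)$ lies in $[W_i-\eps\sqrt n/4,W_i]$. The function $\psi(i)=g(i)+\tilde W_i-\tilde W_a$ has Lipschitz constant at most $Cr/\sqrt n$. It suffices to bound from below the probability of
\[
E=\{\forall_{a\le i\le n}\ |B_i-B_a-\psi(i)|\le3\eps\sqrt n/4\}.
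\]

Choose $c>0$ with $\PP(E_\mu|\xi_1|\ge c)>0$, and call $i$ good if $E_\mu|\xi_i|\ge c$. The gaps between good indices are i.i.d.\ geometric. Hence, for large $n$, the gaps up to time $n$ are $O(\log n)$ and their squares sum to at most $Cn$. For good $i\in(a,n]$, let $i^-$ be the larger of $a$ and the preceding good index, and put $\theta_i=(\psi(i)-\psi(i^-))/E_\mu|\xi_i|$. Put $\theta_i=0$ for all other $i$. Then $\max|\theta_i|\to0$ and $\sum\theta_i^2\le Cr^2$.

Let $Q$ have density $\prod_i\big(1+\theta_i(\operatorname{sgn}\xi_i-E_\mu\operatorname{sgn}\xi_i)\big)$ with respect to $P_\mu$. Under $Q$ the $\xi_i$ are independent with means $\theta_iE_\mu|\xi_i|$, so $E_Q(B_i-B_a)=\psi(i)+o(\sqrt n)$. Each factor of the density is $1+o(1)$. By \eqref{Lind}, the recentred steps still satisfy Lindeberg's condition and have total variance $n+o(n)$, uniformly in $a$ and $g$. Donsker's theorem for triangular arrays gives $Q(E)\ge c'>0$ for large $n$, with $c'$ deterministic. By the Cauchy--Schwarz inequality, $P_\mu(E)\ge Q(E)^2/\prod(1+\theta_i^2)\ge e^{-Cr^2}$.
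\end{proof}

\section{Fluctuations in the Brownian model}\label{s:BM}

In this section we write $B,W,P$ for $\hat B,\hat W,\hat P$, and $(\cF_t)$ is the filtration of $W$. We show that the logarithm of the survival probability is almost additive over time intervals, and that the same is true of its gradient with respect to the wall.

\subsection{A deterministic wall}

Let $\mathcal H$ be the Cameron--Martin space, with norm $\|g\|^2=\int_0^\infty g'^2$. For a continuous function $w$ and $0<s<t$ define
\[
A_{s,t}=\{\forall_{u\in[s,t]}\ B_u\ge w(u)\},\qquad F_{s,t}(w)=-\log P(A_{s,t}),\qquad m_{s,t}(u)=E[B_u|A_{s,t}].
\]

\begin{lem}\label{lem:det}
The function $m_{s,t}$ belongs to $\mathcal H$. It is concave and nondecreasing, linear on $[0,s]$ and constant on $[t,\infty)$. For $g\in\mathcal H$,
\begin{equation}\label{smooth}
0\le F_{s,t}(w+g)-F_{s,t}(w)-\langle m_{s,t},g\rangle\le\tfrac12\|g\|^2 .
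\end{equation}
Moreover $\|m_{s,t}\|^2\le2F_{s,t}$, and replacing $w$ by $w+g$ changes $m_{s,t}$ by at most $\|g\|$ in norm.
\end{lem}
\begin{proof}
The linear form $g\mapsto E[\int g'dB|A_{s,t}]$ is bounded on $\mathcal H$. Testing it on $g=\min(\cdot,u)$ shows that it is represented by $m_{s,t}$. By the Cameron--Martin formula,
\[
F_{s,t}(w+g)-F_{s,t}(w)=\tfrac12\|g\|^2-\log E\big[e^{-\int g'dB}\big|A_{s,t}\big].
\]
Thus $F_{s,t}$ is differentiable along $\mathcal H$ with gradient $m_{s,t}$. Convexity gives the lower bound in \eqref{smooth}, and Jensen's inequality gives the upper bound. A convex function satisfying \eqref{smooth} at every point has a $1$-Lipschitz gradient. Taking $g=-m_{s,t}$ and using $F_{s,t}\ge0$ gives $\|m_{s,t}\|^2\le2F_{s,t}$.

Finally, $\langle m_{s,t},g\rangle\ge0$ whenever $g\ge0$ on $[s,t]$. Hence $-m_{s,t}''$ is a nonnegative measure carried by $[s,t]$. Since $m'_{s,t}\in L^2$, the function has the stated shape.
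\end{proof}

\subsection{Almost additivity}

From now on $w=\beta W$. By Fact \ref{fact:FKG}, $m_{s,t}(u)$ increases with the interval $[s,t]$. Let $m(u)$ be its limit as $s\to0$ and $t\to\infty$, and put $\zeta_u=1+m(u)/\sqrt u$. By scaling, the law of $\zeta_u$ does not depend on $u$.

\begin{lem}\label{lem:mom}
The variable $\zeta_1$ has moments of all orders.
\end{lem}
\begin{proof}
We have $F_{s,t}\le C_{s,t}(1+\sup_{[0,t]}W^2)$, so $F_{s,t}$ has all moments. By FKG, $F_{s,u}\le F_{s,t}+F_{t,u}$. With scaling, this gives $\EE F_{1,t}\le C\log t$ for $t\ge2$. Fix $D>1$. For $D\le u\le t/D$ we have $\EE m_{1,t}(u)^2\ge u\,\EE m_{1/D,D}(1)^2$. Hardy's inequality and Lemma \ref{lem:det} yield
\[
\log(t/D^2)\,\EE m_{1/D,D}(1)^2\le\EE\int_0^\infty\frac{m_{1,t}(u)^2}{u^2}\,du\le4\EE\|m_{1,t}\|^2\le8C\log t .
\]
So $\EE m_{1/D,D}(1)^2\le8C$. As a function of $W$, the variable $m_{1/D,D}(1)$ is $\beta$-Lipschitz along $\mathcal H$. Gaussian concentration bounds its moments uniformly in $D$, and we let $D\to\infty$.
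\end{proof}

\begin{lem}\label{lem:add}
For $0<s<t<u$,
\[
0\le F_{s,t}+F_{t,u}-F_{s,u}\le C\zeta_t^2,\qquad \|m_{s,t}+m_{t,u}-m_{s,u}\|\le C\zeta_t .
\]
\end{lem}
\begin{proof}
Let $D=F_{s,t}+F_{t,u}-F_{s,u}$. By FKG it is nonnegative for every wall, and $E[B_t^-|A_{s,u}]\le\sqrt t$. Hence $E[B_t^+|A_{s,u}]\le\sqrt t\,\zeta_t$. Given $A_{s,u}$, we therefore have $B_t\le y:=2\sqrt t\,\zeta_t$ with probability at least $1/2$. The events $A_{s,t}$ and $A_{t,u}$ are independent given $B_t$, and their conditional probabilities increase with $B_t$. Thus
\[
P(A_{s,u})\le2P(A_{s,t}|B_t=y)P(A_{t,u}|B_t=y)\le\frac{2P(A_{s,t})P(A_{t,u})}{P(B_t\ge y)^2},
\]
which gives $D\le C\zeta_t^2$. Let $d=m_{s,t}+m_{t,u}-m_{s,u}$. By \eqref{smooth}, $0\le D(w+g)\le D(w)+\langle d,g\rangle+\|g\|^2$. The choice $g=-d/2$ gives $\|d\|^2\le4D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM}}

\emph{The martingale.} The function $m$ is concave, and its right derivative satisfies $0\le m'(u)\le\zeta_u/\sqrt u$. Define
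\[
M_t=-\beta\int_1^t\EE[m'(u)|\cF_u]\,dW_u,\qquad \sigma^2=\beta^2\,\EE\big[\EE[m'(1)|\cF_1]^2\big].
\]
The variable $\sqrt u\,\EE[m'(u)|\cF_u]$ is a fixed function of the rescaled path $W_{u\cdot}/\sqrt u$. Brownian scaling is ergodic, so $\langle M\rangle_t/\log t\to\sigma^2$ a.s. Since $\EE m(u)=\sqrt u\,\EE m(1)$ and $m(1)\ge m_{1,2}(1)>0$, we have $\sigma\ge\beta\EE m'(1)=\beta\EE m(1)/2$, which is positive for $\beta>0$. By Lemma \ref{lem:mom} and the Burkholder--Davis--Gundy (BDG) inequality,
\begin{equation}\label{BDG}
\Big\|\sup_{s\le u\le t}|M_u-M_s|\Big\|_p\le C_p\sqrt{\log(t/s)} .
\end{equation}

\emph{Approximation of $F$.} For $r<s<t<v$, Lemma \ref{lem:add} gives $\|m_{r,v}-m_{r,s}-m_{s,t}-m_{t,v}\|\le C(\zeta_s+\zeta_t)$. On $(s,t)$ we have $m'_{r,s}=0$ and $0\le m'_{t,v}\le\zeta_t/\sqrt t$. On $(0,s)$ we have $0\le m'_{s,t}\le\zeta_s/\sqrt s$. By concavity, $m'_{r,v}\to m'$ almost everywhere as $r\to0$ and $v\to\infty$. Fatou's lemma shows that $e:=m'_{s,t}-m'1_{[s,t]}$ satisfies $\|e\|_{L^2(du)}\le C(\zeta_s+\zeta_t)$.

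By Lemma \ref{lem:det}, $F_{s,t}(\beta W)$ has the square integrable Malliavin derivative $\beta m'_{s,t}$. For $s\ge1$ the Clark--Ocone formula gives
\[
I:=F_{s,t}-\EE F_{s,t}+M_t-M_s=\beta\int_0^t\EE[e(u)|\cF_u]\,dW_u .
\]
Let $p\ge2$ have conjugate exponent $p'$. For a bounded variable $U=\EE U+\int k\,dW$, with $k$ adapted, the H\"older and BDG inequalities give
\[
\EE[UI]=\beta\,\EE\int k(u)e(u)\,du\le C_p\|U\|_{p'}\|\zeta_s+\zeta_t\|_p .
\]
So $\|I\|_p\le C_p$, uniformly in $s$ and $t$.

By Lemma \ref{lem:add}, the function $x\mapsto\EE F_{1,\exp x}$ is subadditive, and it becomes superadditive after a constant is subtracted. Hence $0\le\EE F_{s,t}-\gamma'\log(t/s)\le C$ for some constant $\gamma'$.

\emph{Passage to $q$.} For $y,z>0$ and $t>z^2$,
\begin{equation}\label{qF}
q_t(y)\ge q_{z^2}(y)\exp(-F_{z^2,t}),\qquad q_t(z)\le\exp(\zeta_{z^2}-F_{z^2,t}).
\end{equation}
The first inequality is FKG. For the second, drop the constraint before time $z^2$ and use the lower bound in \eqref{smooth} with $g(u)=-\min(u,z^2)/z$. Take $z=y$ and note that $q_{y^2}(y)$ has the law of $q_1(1)$. We obtain $\gamma'=\gamma$ from \eqref{MM}, and then the moment bound on $R$.

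By the Borel--Cantelli lemma, $\max_{j\le k}|R(2^j,4^k)|=o(k^\eps)$. By \eqref{BDG}, the oscillation of $M$ on $[4^k,4^{k+1}]$ is also $o(k^\eps)$. Since $q_t(y)\le1$ is monotone in $t$ and $y$, the almost sure bound on $R$ follows. Writing $M$ as a time-changed Brownian motion gives \eqref{CLT} for $y\ge1$. By \eqref{qF} it also holds for $y<1$ and for $\exp(-F_{1,t})$.

\emph{The endpoint condition.} Let $\omega_t-1$ be the $\frac14$-H\"older seminorm of $W_{t\cdot}/\sqrt t$ on $[0,1]$. We claim that
\begin{equation}\label{window}
q_t^{a,b}(y)\ge q_t(y)\exp\big(-C(\zeta_{t/2}+\omega_t)^8\big).
\end{equation}
This completes the proof, because the supremum of $\zeta_{t/2}+\omega_t$ over $t\in[4^k,4^{k+1}]$ has all moments and a law independent of $k$.

By scaling take $t=2$. Let $A'=\{\forall_{s\le1}\ y+Y_s\ge0,\ Y_1\ge1\}$. By FKG, $P(A')\ge q_2(y)e^{-C\omega_2^2}$. The wall defining $A'$ lies below $w(u)+u$. Apply Fact \ref{fact:FKG} on $[r,1]$ and the Lipschitz bound of Lemma \ref{lem:det}, and let $r\to0$. This gives $E[B_1|A']\le\zeta_1$. So, given $A'$, we have $1\le Y_1\le2(\zeta_1+\beta|W_1|)$ with probability at least $1/2$.

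Fix $c\in(a,b)$ and a small $\eps>0$. It now suffices that on $[1,2]$ the process $Y$ stays within $\eps$ of the segment from $Y_1$ to $c\sqrt2$. A polygonal interpolation of $\beta W$ with mesh of order $\omega_2^{-4}$ has error at most $\eps/2$ and slopes $O(\omega_2^4)$. So it is enough that $B_{1+\cdot}-B_1$ stays within $\eps/2$ of a function $g$ with $\|g\|\le C(\zeta_1+\omega_2^4)$. By the Cameron--Martin formula and symmetry, this has probability at least $c'e^{-\|g\|^2/2}$. This proves \eqref{window}. \qed

\subsection{Dependence on the starting point}

For $n<N$ let $h_N(n,y)=P(\forall_{n\le s\le N}\ y+Y_s-Y_n\ge0)$, and set $h_N(N,\cdot)=1$. Thus $h_N(0,y)=q_N(y)$.

\begin{lem}\label{lem:reg}
For $y\le z$ with $z>0$, the ratio $h_N(n,y)/h_N(n,z)$ is nonincreasing in $N$. Almost surely, for every $\eps>0$ there is a random $C<\infty$ such that the following hold whenever $n$ is $0$ or dyadic and $N>n$.
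\begin{enumerate}
\item[(a)] For $1\le y\le z$ we have $h_N(n,z)/h_N(n,y)\le C(n+z)^\eps(z/y)^{2\gamma}$. If $N-n\ge z^2$, this ratio is at least $C^{-1}(n+z)^{-\eps}(z/y)^{2\gamma}$.
\item[(b)] For $2\le y\le z$ we have $\log\big(h_N(n,z)/h_N(n,y)\big)\le C\frac{z-y}{y}\log(n+y)$.
\item[(c)] For $y\ge1$ and $u\ge0$ we have $h_N(n,y+u)\le C(1+n+u)^\eps(1+u/y)^{2\gamma}h_N(n,y)$.
\item[(d)] For $\max(2n,1)\le n'\le N$ and $y\ge\sqrt{n'}/2$ we have $h_N(n',y)\le C(n')^\eps h_N(n,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Run independent Brownian motions from $y$ and $z$, and exchange them after they meet. Let $N<N'$. If the path from $y$ survives until $N'$ and the path from $z$ until $N$, then after the exchange the path from $z$ survives until $N'$ and the other until $N$. This proves the monotonicity.

Together with \eqref{qF}, the monotonicity gives for $N\ge z^2$
\[
\frac{q_{z^2}(z)}{q_{z^2}(y)}\le\frac{q_N(z)}{q_N(y)}\le\frac{\exp\zeta_{z^2}}{q_{z^2}(y)} .
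\]
By Theorem \ref{thm:BM} and \eqref{BDG}, the variable $\sup_{N\ge z^2}|\log(q_N(z)/q_N(y))-2\gamma\log(z/y)|$ has $L^p$ norm at most $C_p(1+\sqrt{\log z})$. The same holds for the wall shifted by time $n$. There are $O(k^3)$ triples $n,y,z\le2^k$ with $y,z$ dyadic. By the Borel--Cantelli lemma, the maximum of these variables over such triples is $o(k)$ a.s. Monotonicity in $y$, $z$ and $N$ gives (a).

The function $\log h_N(n,\cdot)$ is concave, so its slope on $[y,z]$ is at most its slope on $[y/2,y]$. Thus (a) implies (b). If $y\ge\max(u^2,n,2)$, then (c) follows from (b). Otherwise $n+y+u\le C(1+n+u)^2$, and (c) follows from (a) with $\eps/2$.

For (d), the Markov property and FKG give
\[
h_N(n,y)\ge h_N(n',y)\,h_{n'}(n,\sqrt{n'}/2)\,P(Y_{n'}\ge Y_n).
\]
The last factor is $(n')^{-o(1)}$ by the law of the iterated logarithm for $W$. If $4^k\le n'<4^{k+1}$, the middle factor is at least $h_{n+4^{k+1}}(n,2^{k-1})$, which has the law of $q_{16}(1)$. There are $O(k)$ values of $n$ to consider, so the Borel--Cantelli lemma shows that this factor is $(n')^{-o(1)}$ too.
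\end{proof}

\section{Random walks with finite variance}\label{s:rate}

Fix a small $\eps>0$, and then a large dyadic $L$. Since $p_N$ decreases and $G_N$ increases with $N$, it suffices to estimate $p_N$ along $N=t_K$, up to a factor $N^{C\eps}$.

\subsection{The upper bound in Theorem \ref{thm:rate}}

Put $A=(\log L)^2$. Call a level $k\in\{0,\dots,K\}$
\[
\text{\emph{covered} if }\max_{i\le t_k}\xi_i\ge\sqrt{t_k},\qquad
\text{\emph{high} if }\sum_{i\le t_k}\xi_i1_{\{\xi_i<\sqrt{t_k}\}}\ge A\sqrt{t_k}.
\]

\emph{There are few high levels.} For a set $H$ of levels let $\chi_i=\xi_i\sum t_k^{-1/2}$, where the sum runs over $k\in H$ with $t_k\ge i$ and $\sqrt{t_k}>\xi_i$. These variables are independent. They satisfy $\chi_i\le2$ and $E_\mu\chi_i\le0$, and $E_\mu\chi_i^2\le4v_i/t_k$ for $i$ in block $k$. So $\sum_iE_\mu\chi_i^2\le8K$ for large $K$, by \eqref{Lind}. If every level in $H$ is high, then $\sum\chi_i\ge A|H|$. Use $e^x\le1+x+2x^2$ for $x\le2$, and sum over $H$. For $L$ large this gives
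\begin{equation}\label{high}
P_\mu(\text{at least $\eps K$ levels are high})\le2^{K+1}e^{16K-\eps AK}\le N^{-\gamma}.
\end{equation}

\emph{There are few bad blocks.} Let $u_k$ be the quenched probability that $S_i-S_{t_{k-1}}\ge-3A\sqrt{t_{k-1}}$ throughout block $k$. Call block $k\ge1$ \emph{bad} if $u_k>L^{-\gamma(1-\eps)}$, or $\rho_{k-1}>A$, or $f(i)<-A\sqrt{t_{k-1}}$ for some $i$ in the block. This depends only on $\mu$. The $u_k$ converge in law to $q_{L-1}(3A)$, which has the law of $q_{(L-1)/(9A^2)}(1)$. By \eqref{MM} and Fact \ref{fact:blocks}, if $L$ is large then almost surely at most $\eps K$ of the first $K$ blocks are bad, for all large $K$.

If block $k$ is not bad and level $k-1$ is neither covered nor high, then $S_{t_{k-1}}\le2A\sqrt{t_{k-1}}$. In that case survival implies the event defining $u_k$.

\emph{The cost of the covered levels.} Suppose that block $k$ contains a step $\xi_i\ge\sqrt{t_k}$. Let $l(k)$ be the largest $l\le K$ for which it contains a step $\xi_i\ge\sqrt{t_l}$. The covered levels form the union of the intervals $[k,l(k)]$. List those that are maximal under inclusion as $[k_j,l_j]$. Both $(k_j)$ and $(l_j)$ are strictly increasing. So there are at most $8^{K+1}$ possibilities for this list together with the set $H$ of high levels.

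Fix one possibility with $|H|<\eps K$. Put $k_1'=k_1$, $k'_j=\max(k_j,l_{j-1})$ for $j\ge2$, and $d_j=l_j-k_j'$. Let $\mathcal K$ consist of the blocks $k\in[1,K]$ that are not bad, for which $k-1\notin H$ and neither $k-1$ nor $k$ is covered. Then
\[
|\mathcal K|\ge(1-2\eps)K-\sum_j(d_j+2).
\]
The blocks $k_j$ and the blocks in $\mathcal K$ are all distinct. By independence, the probability of this possibility together with $\tau>N$ is at most
\[
\prod_{k\in\mathcal K}u_k\prod_jJ(t_{k_j},t_{l_j})\le N^{-\gamma(1-3\eps)}\prod_jL^{\gamma(d_j+2)}J(t_{k_j'},t_{l_j}).
\]

At most $\eps K$ indices have $d_j\ge1/\eps$, and their pairs $(t_{k_j'},t_{l_j})$ form a family allowed in the definition of $G_N$. Their factors contribute at most $N^{2\gamma\eps}e^{G_N}$. By \eqref{Jbound}, every other factor is at most $L^{\gamma(2+1/\eps)}\lambda_{t_{l_j}}$. This exceeds $1$ for only finitely many values of $l_j$. The $l_j$ are distinct, so these factors contribute at most a constant $C(\mu)$. Adding \eqref{high}, we find
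\[
p_N\le N^{-\gamma}+C(\mu)\,8^{K+1}N^{-\gamma(1-5\eps)}e^{G_N}.
\]
Taking $L$ with $L^\eps\ge8$ completes the upper bound.

\subsection{The lower bound in Theorem \ref{thm:rate}}

\emph{Diffusive survival.} Let $E_k$ be the event that $S_i-S_{t_{k-1}}\ge-\sqrt{t_{k-1}}/2$ throughout block $k$ and
\[
\sqrt{t_k}<S_{t_k}-S_{t_{k-1}}<2\sqrt{t_k}.
\]
Put $e_k=(-\log P_\mu(E_k)-\gamma\log L)^+$. By Fact \ref{fact:blocks}, the $e_k$ converge in law. By the $L^1$ convergence in \eqref{MM}, the limit has mean at most $\eps\log L$ when $L$ is large.

Apply Lemma \ref{lem:tube} with a linear $g$ and tube width $\sqrt{t_{k-1}}/4$. It shows that, for all large $k$, $e_k$ equals $U_k:=\min(e_k,Cr(t_{k-1},t_k)^2)$. The $U_k$ are independent and bounded in $L^2$, so $\limsup\EE U_k\le\eps\log L$ by uniform integrability. Hence, almost surely, there is $k_0$ such that
\begin{equation}\label{excess}
\sum_{k_0<k\le K}e_k\le\eps K\log L+o(K).
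\end{equation}
Enlarge $k_0$ so that, for all $k\ge k_0$, we have $f\le\sqrt{t_{k-1}}/2$ on block $k$, $\sum_{i\le t_k}v_i\le2t_k$, and $P_\mu(S_{t_k}\ge\sqrt{t_k})>0$. The last condition can be met by Lemma \ref{lem:tube}. On $\cA$, Harris' inequality shows that
\[
E_*=\{\tau>t_{k_0},\ S_{t_{k_0}}\ge\sqrt{t_{k_0}}\}
\]
has positive probability.

We can now prove the second assertion of the theorem. Choose $C_0$ with $P_\mu(E_*,S_{t_{k_0}}\le C_0)>0$, and let $t_{K+1}\le N<t_{K+2}$. On the intersection of this event with $E_{k_0+1},\dots,E_K$ we have $\tau>t_K$ and, for large $K$, $S_{t_K}\in[\sqrt{t_K},5\sqrt{t_K}]$. Fix $c\in(a,b)$. From time $t_K$ on, let the walk follow the segment to $(N,c\sqrt N)$ within a small multiple of $\sqrt N$. By Lemma \ref{lem:tube} this has probability $N^{-o(1)}$. By independence and \eqref{excess}, the total probability is at least $N^{-\gamma-\eps-o(1)}$, as required.

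\emph{Inserting the jumps.} By \eqref{Jbound}, a pair $(m,n)$ with positive gain satisfies
\begin{equation}\label{posgain}
(n/m)^{\gamma-1}\lambda_n>1 .
\end{equation}
If $\gamma\le1$ there are finitely many such pairs, so $G_N$ is bounded and the proof is complete.

Let $\gamma>1$ and $N=t_K$. Take an optimal family $(m_j,n_j)_{j\le\ell}$ in which all gains are positive. By \eqref{posgain} the ratios $n_j/m_j$ tend to infinity with $n_j$, and their product is at most $N$. Hence
\begin{equation}\label{few}
\ell=o(\log N).
\end{equation}
We discard the pairs with $n_j$ below a large random constant, which changes the total gain by $O(1)$. We may then assume that $\lambda_{n_j}\le1$ and that
\[
l_j:=\max\{l:(\rho_l+5)\sqrt{t_l}\le\sqrt{n_j}\}\ge k_0 .
\]

Define the increasing event $D_j=\{\forall_{m_j\le i\le t_{l_j}}\ S_i\ge\sqrt{t_{l_j}}\}$. We claim that $P_\mu(D_j)\ge J(m_j,n_j)/2$. This is clear if $m_j>t_{l_j}$. Otherwise, for $i\le m_j$, consider the event that $\xi_i\ge\sqrt{n_j}$ and that the partial sums of the other $\xi$'s stay in $[-2\sqrt{t_{l_j}},2\sqrt{t_{l_j}}]$ up to time $t_{l_j}$. By Kolmogorov's maximal inequality its probability is at least $P_\mu(\xi_i\ge\sqrt{n_j})/2$. These events are contained in $D_j$. They are disjoint, because $4\sqrt{t_{l_j}}<\sqrt{n_j}$. The claim follows.

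Call block $k$ \emph{skipped} if $[t_{k-1},t_k]\subset[m_j,t_{l_j}]$ for some $j$, and let $s$ be the number of skipped blocks. Apart from at most one block for each $j$, the intervals $[m_j,n_j]$ are covered by the skipped blocks and the intervals $[t_{l_j},n_j]$. By maximality, $n_j\le(\rho_{l_j+1}+5)^2t_{l_j+1}$. Summing over the distinct values $l$ of the $l_j$, we see that the $dt/t$-measure of $\bigcup_j[t_{l_j},n_j]$ is at most
\[
\sum_l\log\big(L(\rho_{l+1}+5)^2\big)\le\ell\log L+4\Big(\ell\sum_{k\le K}(\rho_k+5)\Big)^{1/2}=o(K).
\]
Here we used $\log x\le2\sqrt x$, \eqref{few} and Fact \ref{fact:blocks}. Thus $s\log L\ge\sum_j\log(n_j/m_j)-o(K)$.

Let $E_k^+$ be the event $E_k$ without its upper constraint; it is increasing. Suppose that $E_*$ and all the $D_j$ occur, and that $E_k^+$ occurs for every block $k\in(k_0,K]$ that is not skipped. By induction, $\tau>t_k$ and $S_{t_k}\ge\sqrt{t_k}$ for $k_0\le k\le K$. Harris' inequality and \eqref{excess} give
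\begin{align*}
\log p_N&\ge-\gamma(K-s)\log L-\eps\log N+\sum_j\log J(m_j,n_j)-o(K)\\
&\ge-(\gamma+\eps)\log N+G_N-o(\log N).
\end{align*}
This proves Theorem \ref{thm:rate}. \qed

\subsection{Proof of Corollary \ref{cor:rate} and Fact \ref{fact:opt}}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The case $\gamma\le1$ of part 1 follows from \eqref{posgain} and Fact \ref{fact:Borell}. Let $2<p<2\gamma$. The Marcinkiewicz--Zygmund strong law gives $\sum_{i\le m}E_\mu(\xi_i^+)^p\le C(\mu)m^{p/2}$, so $J(m,n)\le C(\mu)(m/n)^{p/2}$. By \eqref{few}, $G_N\le(\gamma-p/2)\log N+o(\log N)$. Now let $p\uparrow2\gamma$.

In the independent case $J(m,n)=mT(n)$, where $T(n)=\PP(B_1\ge\sqrt n)\le1/n$. If $\gamma\le1$, no gain is positive. If $\gamma>1$, then $m_{j+1}\ge n_j$ gives
\[
\prod_{j\le\ell}n_j^\gamma T(n_j)m_j^{1-\gamma}\le n_\ell^\gamma T(n_\ell)\prod_{j<\ell}n_jT(n_j)\le n_\ell^\gamma T(n_\ell).
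\]
The right side is attained by the single pair $(1,n_\ell)$. In both cases $e^{G_N}=\max\{1,\max_{n\le N}n^\gamma T(n)\}$. This is $N^{o(1)}$ if and only if $\PP(B_1\ge y)\le y^{-2\gamma+o(1)}$, which is equivalent to the moment condition.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:opt}]
Let $W=\sum_{j\ge1}W^{(j)}$, where the $W^{(j)}$ are independent symmetric walks. The steps of $W^{(j)}$ have variance $2^{-j}$ and are nonzero with probability $\pi_j$. Take $\pi_1=1$, and suppose that $\pi_1,\dots,\pi_j$ have been chosen. The wall $W^{(1)}+\dots+W^{(j)}$ has exponent $\gamma(\sqrt{1-2^{-j}})<\gamma(1)$. So we can choose $N_j>N_{j-1}$ such that, for this wall, $\log p_{N_j}\ge(-\gamma(1)+\eps_{N_j})\log N_j$ with probability at least $1-2^{-j}$. Put $\pi_{j+1}=2^{-j-1}/N_j$. With probability at least $1-2^{-j}$, all later walks vanish up to time $N_j$. The Borel--Cantelli lemma concludes.
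\end{proof}

\section{Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:fluct}}\label{s:exact}

We assume (V) and (V+), and fix a typical realisation of $(\mu,\hat W)$ in $\cA$. Constants may depend on it. Write $h=h_N$ and
\[
Z_n=E_\mu[h(n,S_n);\tau>n],\qquad\text{so that }Z_N=p_N .
\]
Thus $Z_n$ is the survival probability of a process that moves as the walk until time $n$ and as a Brownian motion afterwards. We show that it varies little with $n$. Below $n$ is dyadic, $2n\le n'\le4n$ and $N\ge n'$. Factors $n^{o(1)}$ are uniform in $n'$, $N$ and the spatial variables.

\subsection{Comparison on one block}

\begin{lem}\label{lem:couple}
There is $\kappa\in(0,1/4)$ such that the following holds for large $n$, with $\Delta=n^{1/2-\kappa}$. We have $|f|\le\Delta$ on $[n,4n]$, and the quenched laws of the increments of $S$ and $Y$ can be coupled so that
\[
\cG=\Big\{\sup_{n\le s\le4n}|(S_{\lceil s\rceil}-S_n)-(Y_s-Y_n)|\le\Delta\Big\}
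\]
has probability at least $1-n^{-\kappa}$.
\end{lem}
\begin{proof}
By Skorokhod embedding, $B_i-B_n=\hat B_{n+T_i}-\hat B_n$. Here the increments of $(T_i)$ are independent, have means $v_i$, and have moments of order $1+\delta/2$ at most $CE_\mu|\xi_i|^{2+\delta}$. These bounds sum to $O(n)$ over $i\le4n$. By the Marcinkiewicz--Zygmund strong law, $\sum_{i\le k}v_i=k+o(k^{2/(2+\delta)})$. For small $c>0$, the Doob and von Bahr--Esseen inequalities therefore give
\[
P\Big(\max_{n\le i\le4n}|T_i-(i-n)|>n^{1-c}\Big)\le Cn^{1-(1-c)(1+\delta/2)}\le n^{-c}.
\]
The increments of $\hat B$ over subintervals of $[n,5n]$ of length at most $2n^{1-c}$ are all at most $n^{1/2-c/4}$, except with probability $o(1/n)$. Finally, $W_{\lceil s\rceil}-\beta\hat W_s=o(s^{1/(2+\delta)})$. Any sufficiently small $\kappa$ works.
\end{proof}

\begin{lem}\label{lem:step}
Let $\Lambda_n=\sum_{n<i\le4n}E_\mu[h(n,\xi_i);\xi_i\ge\sqrt n]$. For large $n$,
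\begin{gather}
p_nh(n,\sqrt n)\le n^{o(1)}Z_n,\label{repel}\\
-n^{-\kappa/4}Z_n\le Z_{n'}-Z_n\le n^{-\kappa/4}Z_n+n^{o(1)}p_n\Lambda_n .\label{step}
\end{gather}
\end{lem}
\begin{proof}
Harris' inequality and Lemma \ref{lem:tube} give $P_\mu(\tau>n,S_n\ge\sqrt n)\ge n^{-o(1)}p_n$, which proves \eqref{repel}. Put $H(y)=h(n,y\vee\sqrt n)$. It follows that
\begin{equation}\label{HZ}
E_\mu[H(S_n);\tau>n]\le n^{o(1)}Z_n .
\end{equation}
By the Markov property, $Z_{n'}=E_\mu[T(S_n);\tau>n]$, where
\[
T(y)=E_\mu\big[h(n',y+S_{n'}-S_n);\ \forall_{n<i\le n'}\ y+S_i-S_n\ge f(i)\big].
\]
The function $h(n,\cdot)$ is given by the analogous formula for $Y$. Lemma \ref{lem:reg}(d) gives $h(n',\cdot)\le n^{o(1)}H$. Using the coupling and monotonicity, we get for $y\ge f(n)$
\begin{equation}\label{sandwich}
\begin{split}
T(y)&\le h(n,y+2\Delta)+n^{o(1)}E[H(y+S_{n'}-S_n);\cG^c],\\
T(y)&\ge h(n,y-2\Delta)-n^{o(1)}E[H(y+Y_{n'}-Y_n);\cG^c].
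\end{split}
\end{equation}

\emph{The shift.} We have
\begin{equation}\label{shift}
h(n,y+2\Delta)-h(n,y-2\Delta)\le n^{-\kappa/2+o(1)}H(y).
\end{equation}
For $y\le n^{(1-\kappa)/2}$ this follows from the lower bound in Lemma \ref{lem:reg}(a) with $z=\sqrt n$, since $2\gamma\ge1$. For larger $y$ it follows from Lemma \ref{lem:reg}(b).

\emph{Failure of the coupling.} By Lemma \ref{lem:reg}(c), for every $\eps\in(0,1)$, all real $y$ and all $u\ge0$,
\begin{equation}\label{growth}
H(y+u)\le C(n+u)^\eps\Big(1+\frac{u}{y\vee\sqrt n}\Big)^{2\gamma}H(y).
\end{equation}
The increments of both walls over $[n,n']$ are at most $n^{1/2+o(1)}$ in absolute value. So they can be removed from the error terms in \eqref{sandwich} at the cost of a factor $n^{o(1)}$. By \eqref{growth} and the Cauchy--Schwarz inequality, the Brownian error term is then at most $n^{-\kappa/2+o(1)}H(y)$.

It remains to bound $E[H(y+U);\cG^c]$, where $U=B_{n'}-B_n$. Fix a small $\eps$ and a large $\Theta=\Theta(\eps)$. We distinguish three cases, in which $i$ ranges over $(n,n']$.
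\begin{enumerate}
\item Suppose that $U\le y\vee n^{1/2+\eps}$. Then $H(y+U)\le C(n+|U|)^\eps n^{2\gamma\eps}H(y)$. By the Cauchy--Schwarz inequality, this case contributes at most $Cn^{-\kappa/2+(1+2\gamma)\eps}H(y)$.
\item Suppose that $U>n^{1/2+\eps}$ and $\xi_i\le U/\Theta$ for all $i$. Applying \eqref{Bennett} to the variables $\xi_i\wedge(2z/\Theta)$ gives
\[
P_\mu\big(z<U\le2z,\ \max\xi_i\le2z/\Theta\big)\le C(\sqrt n/z)^\Theta .
\]
Use \eqref{growth} and sum over $z=2^jn^{1/2+\eps}$, $j\ge0$. For $\Theta$ large, this case contributes at most $H(y)/n$.
\item Suppose that $U>y\vee n^{1/2+\eps}$ and $\xi_i>U/\Theta$ for some $i$. Then $\xi_i\ge\sqrt n$ and $y+U\le2\Theta\xi_i$. Applying \eqref{growth} at the point $\xi_i$ gives
\[
H(y+U)\le C(n+y^++|U-\xi_i|)^\eps\,h(n,\xi_i).
\]
Since $U-\xi_i$ is independent of $\xi_i$, this case contributes at most $C(n+y^+)^\eps\Lambda_n$.
\end{enumerate}
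We integrate these bounds and \eqref{shift} over $y=S_n$ on $\{\tau>n\}$, using \eqref{HZ}. For the third case, H\"older's inequality and $p_n\ge n^{-\gamma-o(1)}$ give
\[
E_\mu[(n+S_n^+)^\eps;\tau>n]\le Cn^\eps p_n^{1-\eps}\le n^{(2+\gamma)\eps}p_n .
\]
As $\eps$ is arbitrarily small, \eqref{step} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $Q_N=q_N(1)$ in part 1 and $Q_N=\bar q_N$ in part 2. It suffices to prove two statements.
\begin{enumerate}
\item[(I)] For some $c>0$ we have $p_n\Lambda_n\le n^{-c}(Z_n+Q_N)$ for all large dyadic $n$ and all $N\ge2n$.
\item[(II)] For each large dyadic $n$, the ratio $Z_n/Q_N$ converges to some $V_n\in(0,\infty)$ as $N\to\infty$.
\end{enumerate}
Indeed, apply \eqref{step} along $n,2n,4n,\dots$, with a last step ending at $N$. By (I) there is $\eta>0$ such that
\[
(1-Cn^{-\eta})Z_n\le p_N\le(1+Cn^{-\eta})Z_n+Cn^{-\eta}Q_N .
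\]
By (II), all limit points of $p_N/Q_N$ lie between $(1-Cn^{-\eta})V_n$ and $(1+Cn^{-\eta})V_n+Cn^{-\eta}$. In particular they are positive and finite, and $(V_n)$ is bounded. Letting $n\to\infty$ shows that $p_N/Q_N\to V=\lim V_n\in(0,\infty)$.

For fixed $n$ put $\phi_N(y)=h_N(n,y)/h_N(n,1)$. By Lemma \ref{lem:reg}, $\phi_N$ converges pointwise as $N\to\infty$ and is bounded by $C(1+y^+)^{2\gamma+\eps}$. For $y\ge1$, $\phi_N(y)$ is at least $1$ and nondecreasing in $N$. By the Markov property,
\begin{equation}\label{ratios}
\frac{Z_n}{h_N(n,1)}=E_\mu[\phi_N(S_n);\tau>n],\qquad
\frac{q_N(y)}{h_N(n,1)}=\hat E[\phi_N(y+Y_n);\forall_{s\le n}\ y+Y_s\ge0].
\end{equation}
For large $n$ and $y\ge1$, both expressions are bounded away from $0$ as $N\to\infty$.

\emph{Part 1.} By (V+) we may assume that $p>2$. Dominated convergence in \eqref{ratios} gives (II). For $z\ge\sqrt n$, Lemma \ref{lem:reg}(a) gives $h(n,z)\le n^{o(1)}(z/\sqrt n)^ph(n,\sqrt n)$. By the strong law, $\Lambda_n\le n^{1-p/2+o(1)}h(n,\sqrt n)$. Now (I) follows from \eqref{repel}.

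\emph{Part 2.} If $\gamma\le1$, part 1 applies with $p=2+\delta$. By Lemma \ref{lem:reg}, $\bar q_N/q_N(1)$ then increases to a finite limit, and we are done.

Let $\gamma>1$. Corollary \ref{cor:rate} gives $p_n\le n^{-\min(\gamma,1+\delta/2)+o(1)}$. Lemma \ref{lem:reg}(d), applied between times $0$ and $n$, gives $\Lambda_n\le n^{1+o(1)}\bar q_N$. This proves (I).

For (II), let $\nu$ be the law of $B_1$, and let $I$ be the first index at which $\max_{i\le n}\xi_i$ is attained. Then
\begin{equation}\label{two}
\frac{Z_n}{h_N(n,1)}=\int\phi_N(1+z^+)\psi_N(z)\,\nu(dz),\qquad
\frac{\bar q_N}{h_N(n,1)}=\int\phi_N(1+z^+)\hat\psi_N(z)\,\nu(dz),
\end{equation}
where $\hat\psi_N(z)=q_N(1+z^+)/h_N(n,1+z^+)$ and
\[
\psi_N(z)=\sum_{i\le n}E_\mu\Big[\frac{\phi_N(S_n)}{\phi_N(1+z^+)};\ \tau>n,\ I=i\ \Big|\ \xi_i=z\Big].
\]
On $\{I=i\}$ we have $S_n\le C(1+z^+)$, with $C$ depending on $n$. By Lemma \ref{lem:reg}(c), the ratio inside the expectation is then at most $C(1+|S_n-\xi_i|)$. This bound is integrable and independent of $\xi_i$. Hence $\psi_N(z)$ is bounded uniformly in $N$ and $z$, and it converges as $N\to\infty$.

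Now let $z\to\infty$ with the other steps fixed. By Lemma \ref{lem:reg}(b), the ratio tends to $1$ uniformly in $N$. The indicator of $\{\tau>n,I=i\}$ tends to that of $\{\tau\ge i\}$. So $\psi_N(z)\to\sum_{i=0}^{n-1}p_i$, uniformly in $N$. In the same way, \eqref{ratios} shows that $\hat\psi_N$ is uniformly bounded, converges as $N\to\infty$, and tends to $1$ as $z\to\infty$ uniformly in $N$.

The integral $\int\phi_N(1+z^+)\nu(dz)$ is nondecreasing in $N$. If it is bounded, both integrals in \eqref{two} converge by dominated convergence. Then (II) holds, and $\bar q_N/q_N(1)$ is bounded. If it is unbounded, the contribution of any half-line $\{z\le z_0\}$ is negligible. Then (II) holds with $V_n=\sum_{i<n}p_i$, so $V=E_\mu\tau$. \qed

\subsection{Proof of Corollary \ref{cor:fluct}}

The limit laws below arise from Brownian scaling, which is mixing. They are therefore unchanged by conditioning on $\cA$. Part 1 follows from Theorems \ref{thm:BM} and \ref{thm:exact}.

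For part 2 let $2^k\le\sqrt N<2^{k+1}$. The tail assumption gives
\[
c'\max_{0\le j\le k}2^{-\alpha j}q_N(2^j)\le\bar q_N\le C\sum_{j=0}^k2^{-\alpha j}q_N(2^j)+C2^{-\alpha k}.
\]
Since $\alpha=2\gamma$, Theorem \ref{thm:BM} and \eqref{BDG} yield
\[
\log\bar q_N+\gamma\log N=M_N-\min_{1\le s\le N}M_s+o(\sqrt{\log N})\quad\text{a.s.}
\]
Write $M$ as a time-changed Brownian motion. A Brownian motion minus its running minimum has the law of $|\mathcal N|$ at time $1$, so Theorem \ref{thm:exact} gives the claim.

For part 3 let $\bar F(x)=\PP(1+B_1^+\ge x)$. Then $\bar q_N$ is the functional $\EE[\bar F(\sqrt N\,\Sigma)|\hat W]$ evaluated at the rescaled wall $\hat W_{N\cdot}/\sqrt N$. We have $N^{\alpha/2}\bar F(\sqrt Nx)\to cx^{-\alpha}$, with a uniform bound $Cx^{-\alpha}$. The variable $\hat P(\Sigma\le2^{-j})=q_1(2^{-j})$ has the law of $q_{4^j}(1)$. By Theorem \ref{thm:BM}, \eqref{BDG} and the Borel--Cantelli lemma, it equals $2^{-2\gamma j+o(j)}$ a.s. As $\alpha<2\gamma$, we get $\EE[\Sigma^{-\alpha}|\hat W]<\infty$. Dominated convergence gives
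\[
\bar q_N/\PP(B_1>\sqrt N)\Longrightarrow\EE[\Sigma^{-\alpha}|\hat W].
\]
In particular the nondecreasing sequence $\bar q_N/q_N(1)$ tends to infinity. Theorem \ref{thm:exact} therefore applies with $V=E_\mu\tau$. \qed

\section{Discussion and open questions}\label{s:open}

\begin{itemize}
\item Finite variance alone guarantees the exponent $\gamma$ exactly when $\beta\le\beta_c$, where $\gamma(\beta_c)=1$. Fact \ref{fact:Borell} gives $\beta_c\ge1$. We have no closed formula for $\beta_c$, $\gamma$ or $\sigma$.
\item By Fact \ref{fact:opt}, the fluctuation results fail in general under (V) alone, even when $B$ is Gaussian. It is natural to ask whether the central limit theorem survives with a deterministic centring that depends on the truncated variances.
\item The second part of Theorem \ref{thm:exact} uses the fact that for independent walks at most one large jump is useful. For a general environment with heavy tails, Theorem \ref{thm:rate} gives the decay rate, but we do not have an asymptotic equivalent.
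\end{itemize}

\end{document}
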